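\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf A short proof of the residue formulas for the\\[3pt]
Cauchy matrix model at the hard edge}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
When the spectra of both matrices of the Cauchy matrix model reach the origin, the three sheets of the spectral curve meet at a single branch-point. Prats Ferrer showed that the topological expansion then obeys a residue recursion with an additional four-legged vertex. We give a short proof that starts from the eigenvalue integral. One integration by parts yields all the loop equations, with the required pole bound at the origin, in factorized form. Multiplying out the factors gives the recursion for all correlators at once. The same identity gives the variations with respect to the moduli, and hence the free energy.

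\tableofcontents

\section{Introduction}

The large $N$ expansion of a matrix integral sorts Feynman graphs by the genus of the surface that carries them \cite{BIPZ}. In many models all orders of this expansion follow from the leading one by taking residues on an algebraic curve, the spectral curve \cite{Ey,CEO}. Eynard and Orantin turned the procedure into a construction on general curves with simple branch-points \cite{EO}.

The Cauchy matrix model \cite{BGS},
\begin{equation}
\mathcal Z=\int_{M_1,M_2>0}\dd M_1\,\dd M_2\,
\frac{e^{-\frac NT\operatorname{tr}(V_1(M_1)+V_2(M_2))}}{\det(M_1+M_2)^N}
=e^{-\frac{N^2}{T^2}\F},
\end{equation}
has a three-sheeted spectral curve. While the eigenvalues stay away from the origin, the standard formulas apply \cite{BP}. When both spectra reach the origin, a branch-point $\beta$ joining all three sheets appears. Prats Ferrer \cite{PF} found that the correlators then satisfy
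\begin{equation}\label{main}
\begin{split}
w_{n+1}^{(h)}(q,\bP)=&-\sum_{\alpha\in\Delta}\sum_{j=1}^{n_\alpha}\Res_{p\to\alpha}
\frac{\dd S_{p,o}(q)\,\W_2^{(h)}(p,\vartheta^jp;\bP)}{\omega(p,\vartheta^jp)}\\
&-\Res_{p\to\beta}\frac{\dd S_{p,o}(q)\,\W_3^{(h)}(p,\vartheta p,\vartheta^2p;\bP)}
{\omega(p,\vartheta p)\,\omega(p,\vartheta^2p)} .
\end{split}
\end{equation}
Here $\Delta$ is the set of branch-points, $n_\beta=2$, and $n_\alpha=1$ otherwise. The remaining notation is defined below. He also obtained from \eqref{main} a residue formula for the free energy.

The proof in \cite{PF} takes the loop equations from several changes of variables, with a further one to bound the pole at the origin. It solves them for $n=0$. It then reaches general $n$ by differentiating the answer, which requires the Rauch formula and exchanges of nested residues. The free energy requires a second round of such exchanges.

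The formula was later extended to all ramification orders \cite{BHLMR,BE13}, and its theory is still developing; see for example \cite{CH}. It is now known to give the unique normalized solution of the abstract loop equations \cite{BBCCN,BBCKS}. This can replace the middle part of the original proof. One must still extract the loop equations and the pole bound from the integral and put them in abstract form. The dilaton equation behind the free energy is then obtained through limits of curves or through Airy structures \cite[\S3.3.4]{Bou}.

Our proof uses a single object, the product $(\eta-Y_0)(\eta-Y_1)(\eta-Y_2)$ of the three shifted resolvents of the model. Its residue at each eigenvalue is a total derivative. Its value at a point of the spectral curve is, once averaged, the recursion. We use no result on loop equations or on the topological recursion, only Cauchy's determinant and the classical facts in appendix \ref{app}.

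The ideas have the following sources.
The total derivative is an elementary form of the commutation of $W$-currents with screening charges \cite{FL}, applied to multi-matrix integrals in \cite{KMMMP,CKR}.
Evaluating a characteristic polynomial on the curve goes back to \cite{CEO}, and is the way the higher recursion is related to loop equations in \cite{BE17,BBCCN}.
Uniqueness of normalized solutions of loop equations is a basic tool of \cite{BEO,BS}, and the operator $H$ is that of \cite{CEO,EO}.
What we add is the way these fit together. The total derivative also gives the hard-edge bound. Evaluating before averaging reduces the combinatorics of the general theory to a product of three binomials. Differentiating the loop equation, instead of its solution, removes the Rauch formula and every exchange of residues.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{model} writes the model as a gas of charges.
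\item Section \ref{loop} proves the loop equations, states the standing assumptions, and expands the equations in $T/N$.
\item Section \ref{sol} proves \eqref{main} and computes the variations with respect to the moduli.
\item Section \ref{free} treats the free energy.
\item Appendix \ref{app} collects the facts about Riemann surfaces that we use.
\end{itemize}

\section{The Cauchy matrix model}\label{model}

Let $V_1,V_2$ be real polynomials and put $\hbar=T/N$. Let $u_1,\dots,u_N\ge0$ be the eigenvalues of $M_1$, and $v_1,\dots,v_N\le0$ those of $-M_2$. We take as the definition of the model its eigenvalue form \cite{BGS}, with weight
\begin{equation}
\rho=\frac{\prod_{i<j}(u_i-u_j)^2(v_i-v_j)^2}{\prod_{i,j}(u_i-v_j)}\;
e^{-\frac1\hbar\sum_i(V_1(u_i)+V_2(-v_i))}.
\end{equation}
Define three potentials by
\[
U_1-U_0=V_1(x),\qquad U_0-U_2=V_2(-x),\qquad U_0+U_1+U_2=0 .
\]
Give each eigenvalue $\xi$ a charge $c(\xi)=(c_0,c_1,c_2)$, equal to $(-1,1,0)$ for a $u$ and to $(1,0,-1)$ for a $v$. Then
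\begin{equation}\label{gas}
\rho=\prod_{\{\xi,\xi'\}}|\xi-\xi'|^{c(\xi)\cdot c(\xi')}\ \prod_\xi e^{-c(\xi)\cdot U(\xi)/\hbar}.
\end{equation}

The model is expanded around a local minimum, at fixed filling fractions. To express this, we confine $N_j^{(k)}$ eigenvalues of the $k$-th species to a compact interval $I_j^{(k)}$ around the $j$-th cut, for $k=1,2$ and $0\le j<\bar d_k$. The intervals $I_0^{(1)}$ and $I_0^{(2)}$ end at the origin, and otherwise the intervals are disjoint. Their union is $I$. The \emph{moduli} $t_\mu$ are the coefficients of $V_1$ and $V_2$, the total charge $T$, and the filling fractions $\epsilon_j^{(k)}=(-1)^k\hbar N_j^{(k)}$ with $j\ge1$.

\section{Loop equations and spectral curve}\label{loop}

\subsection{Definitions}

For $i=0,1,2$ put
\begin{equation}
W_i(x)=\hbar\sum_\xi\frac{c_i(\xi)}{x-\xi},\qquad Y_i(x)=U_i'(x)-W_i(x).
\end{equation}
These are the resolvents and $Y$-functions of \cite{PF}. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $Y_0,Y_1,Y_2$.

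To treat all correlators together we add sources. Choose non-real points $x_1,\dots,x_n$, indices $i_1,\dots,i_n$, and small parameters $s_1,\dots,s_n$. In \eqref{gas} and in $Y_i$, replace
\begin{equation}\label{source}
U_i(x)\longrightarrow U_i(x)+\sum_{m:\,i_m=i}\frac{s_m}{x-x_m}.
\end{equation}
This multiplies $\rho$ by $\exp\big(\hbar^{-2}\sum_m s_mW_{i_m}(x_m)\big)$. We write $\av{\cdot}_s$ for the normalized average with sources, and $\av{\cdot}_c$ for cumulants without sources.

\subsection{The loop equations}

Let $\sigma$ be the monic polynomial whose zeros are the non-zero endpoints of the intervals. Let $\Gamma$ be a simple closed curve around $I$ that leaves the $x_m$ outside.

\begin{lemma}\label{L1}
For $k=1,2,3$ and every polynomial $g$,
\[
\oint_\Gamma g(x)\,\sigma(x)\,x^{k-1}\av{e_k(x)}_s\dd x=0 .
\]
\end{lemma}

\begin{proof}
The function $e_1=\sum_iU_i'$ has no pole inside $\Gamma$, so let $k=2$ or $3$. Take distinct non-zero eigenvalues and single out one of them, $\xi$. Call $Y_+,Y_-,Y_*$ the functions $Y_i$ with $c_i(\xi)=1,-1,0$ respectively. Then
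\[
Y_\pm(x)=\tilde Y_\pm(x)\mp\frac{\hbar}{x-\xi},
\]
where $\tilde Y_\pm$ and $Y_*$ are regular at $x=\xi$ and do not involve $\xi$. By \eqref{gas}, $\tilde Y_+(\xi)-\tilde Y_-(\xi)=-\hbar\,\partial_\xi\log\rho$. So for any $f(x)$ that is regular at $\xi$ and does not involve $\xi$,
\begin{equation}\label{key}
\Res_{x\to\xi}f\,Y_+Y_-\,\dd x
=-\hbar^2f'(\xi)+\hbar f(\xi)\big(\tilde Y_+(\xi)-\tilde Y_-(\xi)\big)
=-\frac{\hbar^2}{\rho}\,\partial_\xi\big(\rho f(\xi)\big).
\end{equation}
Now $e_2-Y_+Y_-$ is regular at $\xi$, and $e_3=Y_*Y_+Y_-$. Hence $\rho\oint_\Gamma g\sigma x^{k-1}e_k\,\dd x$ is a sum over $\xi$ of total derivatives $-2\pi i\hbar^2\partial_\xi(\rho f(\xi))$, with
\[
f=g\,\sigma\,x\quad(k=2),\qquad\qquad f=g\,\sigma\,x^2\,Y_*\quad(k=3).
\]

It remains to check the boundary terms. In both cases $f$ vanishes at the non-zero endpoints. Also $f(\xi)=O(|\xi|)$ uniformly, because $Y_*$ involves only eigenvalues $\xi'$ of the opposite sign, and for those $|\xi-\xi'|\ge|\xi|$. Cauchy's identity
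\[
\frac{\prod_{i<j}(u_i-u_j)(v_i-v_j)}{\prod_{i,j}(u_i-v_j)}=\pm\det\Big[\frac1{u_i-v_j}\Big]
\]
gives $|\rho|\le C\sum_\pi\prod_i(u_i-v_{\pi(i)})^{-1}$, the sum being over permutations. Thus $\rho$ is integrable, and its integral over a face $|\xi|=\delta$ is $O(\log(1/\delta))$. Integrate over the region where all $|\xi|\ge\delta$. The boundary terms are $O(\delta\log(1/\delta))$, and we let $\delta\to0$.
\end{proof}

\subsection{Spectral curve}

The cuts are closed intervals $A_j^{(k)}\subset I_j^{(k)}$ on which $\sigma$ does not vanish. Both $A_0^{(1)}$ and $A_0^{(2)}$ end at $0$. Let $\X_1$, $\X_2$, $\X_0$ be copies of the Riemann sphere, slit along the positive cuts, the negative cuts, and all the cuts respectively. Glue $\X_0$ crosswise to $\X_1$ and $\X_2$ along their cuts. The result is a compact surface $\Sigma$ of genus $\bar d_1+\bar d_2-2$, with projection $x$.

The set $\Delta$ of branch-points consists of one simple branch-point over each non-zero endpoint of a cut, and of the point $\beta$ over $0$. At $\beta$ we use the coordinate $z$ with $x=z^3$. Near a branch-point, $\vartheta$ denotes the rotation that permutes the sheets meeting there. For $j\ge1$, let $\A_j^{(k)}$ encircle $A_j^{(k)}$ counterclockwise in $\X_k$. We complete these cycles to a canonical basis $\A_j^{(k)},\B_j^{(k)}$ avoiding $\Delta$.

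As in \cite{PF}, we take as given that the model has a topological expansion and is not critical.
\begin{itemize}
\item[(A1)] As $\hbar\to0$ at fixed moduli, uniformly on compact sets away from $I$,
\[
\av{W_{i_1}(x_1)\cdots W_{i_n}(x_n)}_c\sim\sum_{h\ge0}\hbar^{2h+2n-2}\,W^{(h)}_{i_1\dots i_n}(x_1,\dots,x_n),
\]
and the coefficients are holomorphic on $\X_{i_1}\times\dots\times\X_{i_n}$.
\item[(A2)] The function $y$, equal to $U_i'-W_i^{(0)}$ on $\X_i$ (without sources), is meromorphic on $\Sigma$. Its only pole at finite $x$ is at $\beta$, and has order exactly two. It takes different values on the two banks of a cut at interior points, and $\dd y\ne0$ at the simple branch-points.
\end{itemize}
Thus the densities are non-zero inside the cuts, vanish like a square root at the soft edges, and grow like $|x|^{-2/3}$ at the origin. In \cite{PF} it is also taken for granted that the correlators continue to $\Sigma$ with poles only in $\Delta$. We will prove this. The condition at interior points of the cuts serves no other purpose.

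For $p_m\in\X_{i_m}$ lying over $x_m$, set $w_1^{(0)}=0$ and, in all other cases,
\begin{equation}\label{wdef}
w_n^{(h)}(p_1,\dots,p_n)=\Big(W^{(h)}_{i_1\dots i_n}(x_1,\dots,x_n)
+\frac{\delta_{n,2}\,\delta_{h,0}\,\delta_{i_1,i_2}}{(x_1-x_2)^2}\Big)\dd x_1\cdots\dd x_n .
\end{equation}
The quantities $\lim_{x\to\infty}xW_i(x)$, the integrals of $W_k\,\dd x$ around $I_j^{(k)}$, and $\sum_iW_i$ are not random and do not depend on $\hbar$. Therefore, in each variable,
\begin{equation}\label{norm}
\text{$w_n^{(h)}$ is regular at the points $\infty_i\in\X_i$ and has zero $\A$-periods.}
\end{equation}
For the same reason, when $2h+n\ge3$ the sum of $w_n^{(h)}$ over the three sheets is zero.

\subsection{Topological expansion of the loop equations}

Let $\bP=(p_1,\dots,p_n)$ be the points that carry the sources. We write $[\,\cdot\,]^{(h)}_{\bP}$ for the coefficient of $\hbar^{2h}s_1\cdots s_n$, multiplied by $\dd x_1\cdots\dd x_n$. Define the fluctuation
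\[
\phi(q)=\big(y(q)-Y_i(x(q))\big)\dd x(q),\qquad q\in\X_i .
\]
Differentiating a cumulant in $s_m$ inserts $\hbar^{-2}W_{i_m}(x_m)$, and the explicit dependence of $Y_i$ on $s_m$ supplies the double pole in \eqref{wdef}. So for $q_1,\dots,q_k$ on different sheets, the joint cumulant of $\phi(q_1),\dots,\phi(q_k)$ has $[\,\cdot\,]^{(h+k-1)}_\bP$ equal to $w^{(h)}_{k+n}(q_1,\dots,q_k,\bP)$. Expanding moments in cumulants gives
\begin{equation}\label{Wdef}
\W_k^{(h)}(q_1,\dots,q_k;\bP):=\big[\av{\phi(q_1)\cdots\phi(q_k)}_s\big]^{(h)}_\bP
=\sum\ \prod_{b=1}^{\ell}w^{(h_b)}_{|Q_b|+|\bP_b|}(Q_b,\bP_b).
\end{equation}
The sum runs over partitions of $\{q_1,\dots,q_k\}$ into non-empty blocks $Q_1,\dots,Q_\ell$, over distributions of the points of $\bP$ among the blocks, and over genera $h_b\ge0$ with $\sum_bh_b=h+\ell-k$. In particular $\W_1^{(h)}=w_{n+1}^{(h)}$. For $k=2,3$ these are the combinations in \eqref{main}.\footnote{Two formulas of \cite{PF} need a small correction. The upper limits printed for the triple product in $\W_3$ are those of the case $n=0$; in general all splittings of the genus occur, as in \eqref{Wdef} and in \cite{BE13}. And the double pole in \eqref{wdef} is added only for points on the same sheet.}

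For a point $a$ of a cut, let $S_a$ be the set of sheets glued there. It is $\{0,1\}$, $\{0,2\}$ or $\{0,1,2\}$ according as $a>0$, $a<0$ or $a=0$. Put
\begin{equation}
E_a^{(h)}(x,\eta;\bP)=\Big[\Big\langle\prod_{i\in S_a}\big(\eta-Y_i(x)\big)\Big\rangle_s\Big]^{(h)}_\bP .
\end{equation}
A polynomial in $\eta$ is called \emph{admissible} at $a\ne0$ if its coefficients are holomorphic at $x=a$. It is called admissible at $0$ if it has the form
\[
b_0\,\eta^3+b_1\,\eta^2+\frac{b_2}{x}\,\eta+\frac{b_3}{x^2}
\]
with $b_0,\dots,b_3$ holomorphic at $x=0$.

\begin{lemma}\label{L2}
$E_a^{(h)}$ is admissible at $a$.
\end{lemma}

\begin{proof}
The function $G=\sigma x^{k-1}[\av{e_k}_s]^{(h)}_\bP$ is holomorphic inside $\Gamma$ away from the cuts. Write $G=G_++G_-$, where $G_+$ is holomorphic inside $\Gamma$, and $G_-$ is holomorphic off the cuts and vanishes at infinity. The Taylor coefficients of $G_-$ at infinity are the moments of $G$ along $\Gamma$, and these vanish by Lemma \ref{L1}. So $G_-=0$, and $x^{k-1}[\av{e_k}_s]^{(h)}_\bP$ is holomorphic on the cuts. This settles $a=0$.

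For $a>0$ use $Y_0+Y_1=e_1-Y_2$ and $Y_0Y_1=e_2-Y_2(e_1-Y_2)$. Here $e_1$ is not random, and the coefficients of $\av{Y_2}_s$ and $\av{Y_2^2}_s$ are holomorphic at $a$ by (A1). For $a<0$ exchange the indices $1$ and $2$.
\end{proof}

\section{Solution of the recursion relations}\label{sol}

\subsection{Contribution from the branch-points}

Let $p$ lie on a sheet of $S_a$, with $x=x(p)$ close to $a$. Let $p'$, and also $p''$ if $a=0$, be the points over $x$ on the other sheets of $S_a$. For a polynomial $E(x,\eta)$ define the differential
\begin{equation}\label{Rdef}
R[E](p)=\frac{E(x,y(p))\,\dd x}{y(p)-y(p')}\quad(a\ne0),\qquad
R[E](p)=\frac{E(x,y(p))\,\dd x}{(y(p)-y(p'))(y(p)-y(p''))}\quad(a=0).
\end{equation}

\begin{lemma}\label{L3}
If $E$ is admissible at $a$, then $R[E]$ is holomorphic over $a$.
\end{lemma}

\begin{proof}
At an interior point of a cut the denominator is non-zero. At a simple branch-point it has a simple zero, and so does $\dd x$. At $\beta$ we have $y\sim\gamma z^{-2}$ with $\gamma\ne0$, so the denominator is asymptotic to $3\gamma^2z^{-4}$. The numerator is $O(z^{-6})\cdot3z^2\dd z$.
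\end{proof}

Put $\omega(p,p')=(y(p)-y(p'))\dd x$. If $p'\in\X_i$, then $(y(p)-Y_i)\dd x=\omega(p,p')+\phi(p')$. So for $a=0$, before any average is taken,
\begin{equation}\label{factor}
\prod_{i=0}^2\big(y(p)-Y_i\big)\dd x=\phi(p)\,\big(\omega(p,p')+\phi(p')\big)\big(\omega(p,p'')+\phi(p'')\big).
\end{equation}
Multiply out, average, and divide by $\omega(p,p')\,\omega(p,p'')$. By \eqref{Wdef}, the result is
\begin{equation}\label{loc3}
w_{n+1}^{(h)}(p,\bP)+\frac{\W_2^{(h)}(p,p';\bP)}{\omega(p,p')}+\frac{\W_2^{(h)}(p,p'';\bP)}{\omega(p,p'')}
+\frac{\W_3^{(h)}(p,p',p'';\bP)}{\omega(p,p')\,\omega(p,p'')}=R\big[E_0^{(h)}\big](p).
\end{equation}
For $a\ne0$ the last factor in \eqref{factor} is absent, and we get
\begin{equation}\label{loc2}
w_{n+1}^{(h)}(p,\bP)+\frac{\W_2^{(h)}(p,p';\bP)}{\omega(p,p')}=R\big[E_a^{(h)}\big](p).
\end{equation}
Both right-hand sides are holomorphic over $a$, by Lemmas \ref{L2} and \ref{L3}.

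\subsection{Residue formula for $w_n^{(h)}$}

\begin{theorem}\label{T1}
Assume (A1) and (A2). Then $w_2^{(0)}$ is the Bergman kernel $B$. For $2h+n\ge2$, the differential $w_{n+1}^{(h)}$ is a finite sum of products of meromorphic differentials on $\Sigma$, one in each variable, with poles only in $\Delta$. It is given by \eqref{main}.
\end{theorem}

\begin{proof}
Call $2g+m-2$ the level of $w_m^{(g)}$. Non-zero differentials have level at least $0$. In each term of $\W_k^{(h)}$ the levels add up to $2h+n-k$. So for $k\ge2$ every factor has lower level than $w_{n+1}^{(h)}$. We argue by induction on the level, with $\bP$ fixed over non-real points.

For $(h,n)=(0,1)$ we have $\W_2^{(0)}=\W_3^{(0)}=0$. Equations \eqref{loc3} and \eqref{loc2} then continue $w_2^{(0)}(\cdot,p_1)$ holomorphically across the cuts and the branch-points. Its only pole is the double pole in \eqref{wdef}, and its $\A$-periods vanish. Hence it equals $B(\cdot,p_1)$.

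Let $2h+n\ge2$. By induction, the $\W$-terms in \eqref{loc3} and \eqref{loc2} are meromorphic over $a$, with poles only at branch-points. These equations therefore continue $w_{n+1}^{(h)}(\cdot,\bP)$ to a meromorphic differential on $\Sigma$ with poles only in $\Delta$. They also show that its principal parts are those of minus the $\W$-terms. Its residues vanish, since its sum over the sheets is zero and no two branch-points have the same projection. With \eqref{norm}, the Cauchy formula \eqref{cauchy} now gives \eqref{main}.

Each residue in \eqref{main} is a finite sum of products of Laurent coefficients at $\alpha$. The constant term of $\dd S_{p,o}(q)$ drops out, because the residues just mentioned vanish. Its other Taylor coefficients, and those of $B(p,p_m)$, are differentials in $q$ or $p_m$ with a pole only at $\alpha$. This gives the stated form in all the variables and closes the induction.
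\end{proof}

\subsection{Variation of $w_n^{(h)}$ with respect to the moduli}

From now on we assume, again as in \cite{PF}, that the curve and the expansion depend smoothly on the moduli.\footnote{Since $N$ and the $N_j^{(k)}$ are integers, the limit in (A1) is taken at a dense set of moduli. All identities extend to the others by continuity.} Derivatives $\partial_\mu=\partial/\partial t_\mu$ are taken at fixed $x$. For a potential coefficient, a filling fraction $\epsilon_j^{(k)}$, and $T$ respectively, define
\begin{equation}
\J_\mu\psi=-\sum_{i=0}^2\Res_{\infty_i}\,(\partial_\mu U_i)\,\psi,\qquad
\J_\mu\psi=\oint_{\B_j^{(k)}}\psi,\qquad
\J_\mu\psi=\int_{\infty_2}^{\infty_1}\psi .
\end{equation}
The last path avoids $\Delta$ and the $\A$-cycles. Then
\begin{equation}\label{dy}
\partial_\mu\big(y\,\dd x\big)(p)=\J_\mu B(p,\cdot).
\end{equation}
Indeed, the two sides have the same principal parts at the $\infty_i$ and the same $\A$-periods, and neither has any other pole. For the left side, the pole of $\partial_\mu y$ is at most simple at a simple branch-point, and at most double at $\beta$ because $z=x^{1/3}$ does not move. In both cases $\dd x$ cancels it.

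\begin{theorem}\label{T2}
For $n\ge1$ and $(h,n)\ne(0,1)$ we have $\partial_\mu w_n^{(h)}(\bP)=-\J_\mu w_{n+1}^{(h)}(\bP,\cdot)$.
\end{theorem}

\begin{proof}
In this proof only, put $w_1^{(0)}=-y\,\dd x$. The $w$'s are then the coefficients of the cumulants of $-Y\dd x$. With $r=|S_a|$, it follows that $E_a^{(h)}\dd x^r$ is a universal polynomial in $\eta\,\dd x$ and the $w$'s. Define
\[
Dw_n^{(h)}(\bP)=\partial_\mu w_n^{(h)}(\bP)+\J_\mu w_{n+1}^{(h)}(\bP,\cdot),\qquad
DE_a^{(h)}(\bP)=\partial_\mu E_a^{(h)}(\bP)+\J_\mu E_a^{(h)}(\bP,\cdot).
\]
Adding a point to $\bP$ is a derivative in a new source, so it obeys the Leibniz rule, as does $\partial_\mu$. Hence $DE_a^{(h)}$ is obtained by letting $D$ act on one factor $w$ at a time.

Let $a$ be the projection of a branch-point. Admissibility at $a$ is a linear condition, expressed by the vanishing of integrals over a small fixed circle around $a$. It is therefore preserved by $\partial_\mu$. By Theorem \ref{T1} and analytic continuation, it holds with the added point anywhere in $\Sigma\setminus\Delta$, so it is also preserved by $\J_\mu$. Thus $DE_a^{(h)}$ is admissible at $a$.

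We show that $Dw=0$ by induction on the level. Equation \eqref{dy} says that $Dw_1^{(0)}=0$. If $D$ annihilates all levels below that of $w_{n+1}^{(h)}$, then
\[
DE_a^{(h)}\,\dd x^r=\sum_q Dw_{n+1}^{(h)}(q,\bP)\prod_{q'\ne q}\big(\eta-y(q')\big)\dd x ,
\]
where $q,q'$ run over the points above $x$ on the sheets of $S_a$. Setting $\eta=y(p)$ gives
\[
Dw_{n+1}^{(h)}(p,\bP)=R\big[DE_a^{(h)}\big](p),
\]
which is holomorphic at the branch-point by Lemma \ref{L3}. This differential has no pole elsewhere, since the double pole in \eqref{wdef} does not depend on the moduli. Its $\A$-periods vanish by \eqref{norm}. So it is zero.
\end{proof}

\section{Topological expansion of the free energy}\label{free}

\subsection{The operator $H$}

Put $H=-\sum_\mu t_\mu\J_\mu$. Multiplying $\hbar$ and all the moduli by $\lambda$ leaves the measure unchanged and multiplies $W_i$ and $Y_i$ by $\lambda$. So $y\,\dd x$ is homogeneous of degree $1$ in the moduli, and $w_n^{(h)}$ is homogeneous of degree $2-2h-n$. Euler's identity, with \eqref{dy} and Theorem \ref{T2}, gives
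\begin{equation}\label{dilaton}
HB(p,\cdot)=-y(p)\,\dd x(p),\qquad
Hw_{n+1}^{(h)}(\bP,\cdot)=(2-2h-n)\,w_n^{(h)}(\bP),
\end{equation}
the second for $n\ge1$ and $(h,n)\ne(0,1)$. Now apply $H$ to the variable $q$ in \eqref{cauchy} and use the first identity. For any $\psi$ to which \eqref{cauchy} applies,
\begin{equation}
H\psi=-\sum_{\alpha\in\Delta}\Res_{p\to\alpha}\Psi(p)\,\psi(p),
\end{equation}
where $\Psi$ is a local primitive of $y\,\dd x$.

\subsection{Residue formula for $\F^{(h)}$}

\begin{theorem}\label{T3}
For $h\ge2$, the function
\[
\tilde\F^{(h)}=\frac{Hw_1^{(h)}}{2h-2}=\frac1{2-2h}\sum_{\alpha\in\Delta}\Res_{p\to\alpha}\Psi(p)\,w_1^{(h)}(p)
\]
satisfies $\partial_\mu\tilde\F^{(h)}=\J_\mu w_1^{(h)}$ for every modulus. It is the only solution of these equations that is homogeneous of degree $2-2h$.
\end{theorem}

\begin{proof}
The contours of the $\J_\nu$ can be kept fixed in the $x$-plane, so the $\J_\nu$ commute with $\partial_\mu$. They also commute with each other on $w_2^{(h)}$, which is symmetric and has no pole on the diagonal. By Theorem \ref{T2} and \eqref{dilaton},
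\[
\partial_\mu\big(Hw_1^{(h)}\big)=-\J_\mu w_1^{(h)}-\J_\mu Hw_2^{(h)}=(2h-2)\,\J_\mu w_1^{(h)} .
\]
For any solution $\Phi$ of degree $2-2h$, Euler's identity reads $(2-2h)\Phi=-Hw_1^{(h)}$. This proves uniqueness. Applied to $\tilde\F^{(h)}$, the same identity shows that it has this degree.
\end{proof}

If $t_\mu$ is a potential coefficient, differentiating the integral gives
\[
\partial_\mu\F=\hbar\Big\langle\sum_\xi c(\xi)\cdot\partial_\mu U(\xi)\Big\rangle
=-\sum_i\Res_{x\to\infty}\,(\partial_\mu U_i)\av{W_i}\dd x .
\]
So the coefficient $\F^{(h)}$ of $\hbar^{2h}$ in $\F$ satisfies $\partial_\mu\F^{(h)}=\J_\mu w_1^{(h)}$. Hence $\F^{(h)}-\tilde\F^{(h)}$ does not depend on the potentials.

What remains is the freedom to multiply $\mathcal Z$ by a factor independent of the potentials, as one already does in passing from matrices to eigenvalues. In \cite{PF} this freedom is fixed by requiring the same equations for $T$ and the filling fractions. With that normalization, and with the additive constant fixed by homogeneity, Theorem \ref{T3} gives
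\begin{equation}
\F^{(h)}=\frac{1}{2h-2}\,Hw_1^{(h)},\qquad h\ge2 .
\end{equation}

\section{Conclusion}

We have proved the recursion of \cite{PF} for all genera, any number of points and any number of cuts, together with its variational formulas and the formula for the free energy. The model enters through the total derivative \eqref{key}, and the four-legged vertex is the cubic term of the product \eqref{factor}. As in \cite{PF}, the existence of the topological expansion is a hypothesis, and the part of the free energy that is independent of the potentials is a matter of normalization. The terms $\F^{(0)}$ and $\F^{(1)}$ are not given by the residue formula, and we have not revisited them.

\appendix
\section{Definitions on the algebraic curve}\label{app}

We use the following classical facts \cite{Fay}. A holomorphic differential with zero $\A$-periods is zero. There is a unique bidifferential $B(p,q)$, the Bergman kernel, with zero $\A$-periods and whose only singularity is
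\[
\frac{\dd z(p)\,\dd z(q)}{(z(p)-z(q))^2}
\]
on the diagonal, in any local coordinate $z$. It is symmetric. Its integral over a $\B$-cycle is holomorphic, with period $2\pi i$ on the dual $\A$-cycle and $0$ on the others. The differential $\dd S_{p,o}(q)=\int_o^pB(\cdot,q)$ has simple poles at $q=p$ and $q=o$, with residues $1$ and $-1$. Its $\A$-periods vanish when the path avoids the $\A$-cycles.

Let $\psi$ be a meromorphic differential with poles only in $\Delta$, zero residues and zero $\A$-periods. Then
\begin{equation}\label{cauchy}
\psi(q)=\sum_{\alpha\in\Delta}\Res_{p\to\alpha}\dd S_{p,o}(q)\,\psi(p).
\end{equation}
To see this, note that the residues vanish, so we may take $o=\alpha$ in the term of $\alpha$. In a coordinate $z$ centered at $\alpha$,
\[
\dd S_{p,\alpha}(q)=\Big(\frac1{z(q)-z(p)}-\frac1{z(q)}\Big)\dd z(q)+\text{regular}.
\]
That term therefore has the principal part of $\psi$ at $\alpha$, no other pole, and zero $\A$-periods. The difference of the two sides of \eqref{cauchy} is holomorphic with zero $\A$-periods, so it vanishes.

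\end{document}
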